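\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}

\title{A Short Proof of the Optimal Entropy Bound for\\ Free Order Multiple-Choice Secretary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary hides a number in each of $n$ boxes. We open the boxes in an order of our choice and may keep $k$ of the numbers, each only at the moment we see it. Hajiaghayi, Kowalski, Krysta and Olkowski proved that, for $k<\log n/\log\log n$, a deterministic multiple-threshold algorithm is $(1-4\sqrt{\log k/k})$-competitive under an efficiently computable distribution of orders with entropy $O(\log\log n)$. They find this distribution by a long derandomization argument.

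We give a short proof in which the orders are given by a one-line formula. The main observation is that three-wise independent arrival times already give the ratio $1-O(1/\sqrt k)$, by Chebyshev's inequality alone. This also removes the factor $\sqrt{\log k}$, and it extends to polynomially large $k$ with entropy $O(\log k+\log\log n)$. A separate short argument shows that entropy $\Omega(\log\log n)$ is necessary.
\end{abstract}

\section{Introduction}

In the \emph{free order multiple-choice secretary problem}, $n$ labelled boxes contain unknown numbers. An algorithm chooses an order and opens the boxes one by one. It must accept or reject each number on the spot, and it may accept $k$ of them. With a uniformly random order it can collect a $1-O(1/\sqrt k)$ fraction of the best possible sum, and the order of this loss cannot be improved~\cite{Kle05}. A uniformly random order, however, costs $\Theta(n\log n)$ random bits.

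\begin{center}
\emph{How little randomness in the order is enough for a nearly optimal sum?}
\end{center}

Kesselheim, Kleinberg and Niazadeh~\cite{KKN15} (STOC'15) began the study of this question. With entropy $O(\log\log n)$ they obtained the ratio $1-O(k^{-1/3})-o(1)$ for very slowly growing $k$. Hajiaghayi, Kowalski, Krysta and Olkowski~\cite{HKKO22} reached $1-4\sqrt{\log k/k}$ for all $k<\log n/\log\log n$. Their proof, which also appears in~\cite{HKKO24} (IJCAI'24), is the only one we know of. We give a shorter and self-contained proof of their theorem.

\subsection{Preliminaries}

\noindent{\bf Notation.}
Logarithms are binary, $[m]=\{1,\dots,m\}$ and $y^+=\max(y,0)$. The boxes have labels $0,\dots,n-1$ and nonnegative values, with ties broken by label. The values in decreasing order are $v_1,v_2,\dots$, and $v^*=v_1+\dots+v_k$, where $k\le n$. A uniform draw from a multi-set $\cL$ of orders has Shannon entropy at most $\log|\cL|$.

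\smallskip\noindent{\bf Competitive ratio.}
The adversary fixes the values knowing the algorithm and the distribution of orders. The order is then drawn independently of the values. The algorithm has \emph{competitive ratio} $\alpha$ if its expected sum is always at least $\alpha v^*$. We let it accept fewer than $k$ boxes. If exactly $k$ are required, it can also accept all remaining boxes as soon as their number equals the unused budget, which loses nothing.

\smallskip\noindent{\bf Threshold algorithms.}
A \emph{multiple-threshold algorithm} cuts the positions into consecutive phases at fixed \emph{checkpoints}. It only observes the first phase. At each checkpoint it computes a threshold from the values seen so far, and in the next phase it accepts every value above that threshold while its budget lasts.

\smallskip\noindent{\bf Elementary facts.}
A sum $X$ of pairwise independent indicators has variance at most $\E X$. By Chebyshev's inequality,
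\begin{equation}\label{eq:cheb}
\Pr\bigl[\,|X-\E X|\ge a\,\bigr]\le \E X/a^2 \qquad (a>0).
\end{equation}
We add up such bounds using
\begin{equation}\label{eq:int}
\sum_{y=1}^{\infty}\min(1,c/y^2)\le\int_0^\infty\min(1,c/y^2)\,dy=2\sqrt c .
\end{equation}
Finally, if $a_1\le\dots\le a_k$, then expanding $\sum_{i,r\le k}(v_i-v_r)(a_i-a_r)\le0$ gives
\begin{equation}\label{eq:avg}
\sum_{i\le k}v_ia_i\le\frac{v^*}{k}\sum_{i\le k}a_i .
\end{equation}

\section{Our results and techniques}

\paragraph{Main contribution: a short proof.}
We prove the main theorem of~\cite{HKKO22}. The case $k=1$, where the formula would claim ratio $1$, has to be excluded.

\begin{theorem}[{\cite[Theorem 1]{HKKO22}}]\label{thm:main}
Let $2\le k<\log n/\log\log n$. In time polynomial in $n$ one can compute a multi-set $\cL_n$ of orders whose uniform distribution has entropy $O(\log\log n)$, and under which a deterministic multiple-threshold algorithm has competitive ratio
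\[
1-4\sqrt{\frac{\log k}{k}} .
\]
\end{theorem}

It follows from an explicit statement about a single algorithm and a single construction.

\begin{theorem}\label{thm:explicit}
Let $k>100$, let $q$ be the least power of two with $q\ge4k^3\log n$, and assume $n\ge q^3$. Let $\cL^{(w)}$ be the multi-set of $q^{w+1}$ orders defined by formula~\eqref{eq:slot}. With an order drawn uniformly from $\cL^{(w)}$, Algorithm~1 has competitive ratio $1-46/\sqrt k$ if $w=3$, and $1-10/\sqrt k$ if $w=2k$.
\end{theorem}

\noindent{\bf Our results vs previous results.}
The case $w=3$ is the substance of the proof. In the range of Theorem~\ref{thm:main} it uses at most $16\log\log n+12$ random bits, and its loss has the optimal order $1/\sqrt k$. For large $n$ it covers all $100<k\le n^{1/10}$, with $O(\log k+\log\log n)$ bits. The case $w=2k$ serves only to obtain the literal constant $4$ when $k$ is below an absolute constant. That constant is very large, and so is the resulting constant in the $O(\log\log n)$ of Theorem~\ref{thm:main}.

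\medskip\noindent{\bf Technical contributions.}
The proof in~\cite{HKKO22} raises the thresholds so that, by Chernoff bounds, the budget almost never runs out. It must then reproduce these exponential tails on a small set of orders. To do so it decomposes success events into atomic events, computes their conditional probabilities, builds the orders position by position with a pessimistic estimator, and lifts them from a smaller dimension.

We let the budget run out, and ask only whether this happens before a given box arrives. A box arriving at time $t\in[0,1]$ expects to find $k(1-t)$ units of budget left. Once we condition on $t$, pairwise independence of the other boxes shows that it finds none with probability $O\bigl(1/(k(1-t)^2)\bigr)$. Capped at $1$ and integrated over $t$, this is $O(1/\sqrt k)$. Exponential tails are therefore unnecessary, and a random quadratic polynomial supplies all the independence we need. Section~\ref{sec:analysis} contains this analysis, Section~\ref{sec:orders} defines the orders, and Section~\ref{sec:application} combines the two.

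\paragraph{Lower bound.}
In~\cite{HKKO22} the entropy in Theorem~\ref{thm:main} is called optimal on the basis of separate lower bounds. For completeness we prove this as well, in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
Let $k\le\sqrt n$. If an algorithm, even a randomized one, has competitive ratio $\alpha$ under a distribution of orders with entropy $H$, then $H\ge\frac12(\alpha-o(1))\log\log n$ as $n\to\infty$.
\end{theorem}

The ratio in Theorem~\ref{thm:main} is positive exactly when $k\ge109$, and it increases from there on. So the entropy has the optimal order whenever the guarantee is not vacuous.

\section{Further related work}

\paragraph{Secretary problems.}
The free order model is due to Jaillet, Soto and Zenklusen~\cite{JSZ13}. Phases of doubling length go back to Kleinberg~\cite{Kle05}; see also~\cite{AWY14}. Our Algorithm~1 is essentially the version in the survey of Gupta and Singla~\cite{GS20}, which~\cite{HKKO22} uses, with the safety margins removed from its thresholds. Lemma~\ref{lem:full} rests on the familiar symmetry between a sample and the phase that follows it.

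\paragraph{Limited independence.}
Limited independence of arrival times is close to the block independence of~\cite{KKN15}. That paper also shows that nearly uniform orders on triples give constant success probability when $k=1$. It introduced Reed--Solomon fingerprints to this problem, and~\cite{HKKO22} observed that their fibres can be balanced. Random polynomials are the standard source of limited independence~\cite{Jof74,WC81}, and seeds of length $O(\log\log n)$ for almost independent variables go back to~\cite{NN93}. Our balancing step is a Feistel round, as in~\cite{LR88}.

\paragraph{Entropy lower bounds.}
The bounds of~\cite{KKN15}, for $k=1$, and of~\cite{HKKO22}, for general algorithms and $k\le\log^a n$ with $a<1$, use semitone sequences. From these papers we take the restriction to a few likely orders, the search for boxes that all these orders keep apart, and the use of geometrically growing values. We use a binary tree in place of a semitone sequence, and hide the scale of the values by a random shift, as in the classical two-envelope problem.

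\section{Probabilistic analysis of the threshold algorithm}\label{sec:analysis}

Let $k$ and $q$ be as in Theorem~\ref{thm:explicit}. Put $J=\lfloor\frac12\log k\rfloor$, so that $\sqrt k/2<2^J\le\sqrt k$. For $0\le j\le J$ put $n_j=\lfloor n/2^j\rfloor$ and $k_j=\lceil k/2^j\rceil$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{{\bf Algorithm 1.}
Observe the first $n_J$ boxes. For $j=J,J-1,\dots,1$, let $\tau_j$ be the $k_j$-th largest of the first $n_j$ values, and accept every value above $\tau_j$ in positions $n_j+1,\dots,n_{j-1}$. Stop after $k$ acceptances.}}
\end{center}

We first study an idealized run. Call the $2k$ most valuable boxes \emph{leaders}, and number them $1,\dots,2k$ from best to worst. Suppose that leader $r$ has a \emph{time} $T_r$, uniform on $\{0,\frac1q,\dots,\frac{q-1}q\}$. For $j\in[J]$, say that $r$ is in \emph{sample $j$} if $T_r<2^{-j}$, and in \emph{phase $j$} if $2^{-j}\le T_r<2^{1-j}$. Each of these events has probability $2^{-j}$. Let $N_j(r)$ count the leaders $1,\dots,r$ in sample $j$.

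A leader $r$ in phase $j$ is a \emph{candidate} if $N_j(r-1)<k_j$, and it is \emph{missed} otherwise. A leader is \emph{blocked} if at least $k$ candidates have strictly smaller times. We bound
\[
\Lambda=\sum_{i\le k}v_i\bigl(\Pr[i\text{ is missed}]+\Pr[i\text{ is blocked}]\bigr).
\]

\begin{lemma}\label{lem:three}
If the times are three-wise independent, then $\Lambda\le39\,v^*/\sqrt k$.
\end{lemma}

\begin{proof}
Fix $i\le k$ and condition on $T_i=t$. The other times remain uniform and pairwise independent.

\emph{Missed leaders.} Suppose that $t$ lies in phase $j$. The mean of $N_j(i-1)$ is $(i-1)2^{-j}$, which is at most $k2^{-j}$ and lies at least $(k-i+1)2^{-j}$ below $k_j$. Applying~\eqref{eq:cheb} and averaging over $t$, we get
\[
\Pr[i\text{ is missed}]\le a_i:=\sum_{j=1}^J2^{-j}\min\Bigl(1,\frac{k2^j}{(k-i+1)^2}\Bigr).
\]
The $a_i$ are nondecreasing, and~\eqref{eq:int} gives $\sum_ia_i\le2\sqrt k\sum_{j\ge1}2^{-j/2}\le5\sqrt k$. By~\eqref{eq:avg}, missed leaders contribute at most $5v^*/\sqrt k$ to $\Lambda$.

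\emph{Blocked leaders.} Define $x$ by $k(1-t)=4x+1$, and suppose that $x>0$. Let $S_j$ consist of the best $\lceil k+(3/2)^jx\rceil$ leaders other than $i$, or of all $2k-1$ of them if there are not that many. If $i$ is blocked, then one of the following holds.
\begin{enumerate}
\item[(A)] At least $k$ leaders $r\ne i$ have $T_r<t$ and lie in a phase $j$ with $r\in S_j$.
\item[(B)] For some $j$, phase $j$ contains a candidate $r\ne i$ outside $S_j$.
\end{enumerate}
The count in (A) is a sum of pairwise independent indicators, one for each $r\ne i$. The best $k$ leaders other than $i$ contribute at most $kt$ to its mean. The rest contribute at most $\sum_j2^{-j}\bigl((3/2)^jx+1\bigr)\le3x+1$. So the mean is at most $k-x$, and (A) has probability at most $k/x^2$ by~\eqref{eq:cheb}.

Event (B) can occur for a given $j$ only if $|S_j|\ge k+(3/2)^jx$. All members of $S_j$ are then better than the candidate $r$, so fewer than $k2^{-j}$ of them lie in sample $j$. The expected number in sample $j$ is $|S_j|2^{-j}$, which is between $k2^{-j}+(3/4)^jx$ and $2k2^{-j}$. By~\eqref{eq:cheb}, (B) has probability at most
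\[
\sum_{j\ge1}\frac{2k\,2^{-j}}{(3/4)^{2j}x^2}=\frac{2k}{x^2}\sum_{j\ge1}\Bigl(\frac89\Bigr)^j=\frac{16k}{x^2}.
\]

Thus, given $T_i=t$, leader $i$ is blocked with probability at most $\min(1,17k/x^2)$. For $x\le0$, that is for $t\ge1-1/k$, we use the bound $1$. The resulting bound is nondecreasing in $t$, so its average over $\{0,\frac1q,\dots,\frac{q-1}q\}$ is at most its integral over $[0,1]$. By~\eqref{eq:int},
\[
\Pr[i\text{ is blocked}]\le\frac1k+\frac4k\cdot2\sqrt{17k}\le\frac{34}{\sqrt k}.\qedhere
\]
\end{proof}

The next lemma is needed only to improve the constant for bounded $k$.

\begin{lemma}\label{lem:full}
If the times are independent, then $\Lambda\le3\,v^*/\sqrt k$.
\end{lemma}

\begin{proof}
Let $M$ count the missed leaders $r\le k$, and let $W$ count the candidates $r>k$. Given $N_j(r-1)$, leader $r$ is as likely to be in sample $j$ as in phase $j$. So in computing $\E M$ and $\E W$ we may count leaders in sample $j$ in place of phase $j$. Sample $j$ contains exactly $(N_j(k)-k_j)^+$ leaders $r\le k$ with $N_j(r-1)\ge k_j$. It contains at most $(k_j-N_j(k))^+$ leaders $r>k$ with $N_j(r-1)<k_j$. As $N_j(k)$ has mean $k2^{-j}$ and variance at most $k2^{-j}$,
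\[
\E M+\E W\le\sum_{j=1}^J\E|N_j(k)-k_j|\le\sum_{j=1}^J\bigl(\sqrt{k2^{-j}}+1\bigr)\le(1+\sqrt2)\sqrt k+J\le3\sqrt k .
\]
The probability that $i$ is missed equals $\sum_j2^{-j}\Pr[N_j(i-1)\ge k_j]$, which is nondecreasing in $i$. By~\eqref{eq:avg}, missed leaders contribute at most $v^*\,\E M/k$ to $\Lambda$.

If $i\le k$ is blocked, then at least $k-W$ of the times $T_1,\dots,T_k$ are smaller than $T_i$. This last condition holds for at most $W$ indices $i\le k$. Its probability is the same for all $i\le k$, because permuting $T_1,\dots,T_k$ does not change $W$. Hence $\Pr[i\text{ is blocked}]\le\E W/k$, and the lemma follows.
\end{proof}

\section{An explicit construction of the orders}\label{sec:orders}

Identify $\{0,\dots,q-1\}$ with the field $\F_q$, matching the zeros. Write each label in base $q$ as $b=b_0+b_1q+b_2q^2+\cdots$, and let $f_b(z)=b_0+b_1z+b_2z^2+\cdots$ be the corresponding polynomial over $\F_q$. A \emph{seed} consists of a point $z\in\F_q$ and a polynomial $h$ over $\F_q$ of degree less than $w$. It assigns to box $b$ the \emph{slot}
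\begin{equation}\label{eq:slot}
s(b)=b_1+h\bigl(f_b(z)\bigr),
\end{equation}
computed in $\F_q$ and read as an integer in $\{0,\dots,q-1\}$. The boxes are opened by increasing slot, and by label within a slot. The multi-set $\cL^{(w)}$ contains one order for each of the $q^{w+1}$ seeds.

The fingerprint $f_b(z)$ separates the leaders, the polynomial $h$ makes their slots $w$-wise independent, and the term $b_1$ fills the slots evenly. Call $q/2^j-1$ and $q/2^j$, for $j\in[J]$, the \emph{boundary slots}.

\begin{lemma}\label{lem:orders}
Under the assumptions of Theorem~\ref{thm:explicit}, the following hold.
\begin{enumerate}
\item[(a)] For all but a $\frac1{2k}$ fraction of the points $z$, the slots of the leaders are uniform and $w$-wise independent over the choice of $h$.
\item[(b)] For every seed and every $j\in[J]$, a box $b$ outside the boundary slots is among the first $n_j$ boxes if and only if $s(b)<q/2^j$.
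\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $b\ne b'$, the polynomial $f_b-f_{b'}$ is nonzero and has degree at most $\log n$. So the leaders have distinct fingerprints for all but at most $\binom{2k}2\log n\le q/(2k)$ points $z$. By interpolation, the values of $h$ at distinct points are uniform and $w$-wise independent. Adding the constants $b_1$ preserves this.

(b) Consider a run of $q^2$ labels that share the digits $b_2,b_3,\dots$. On this run both maps
\[
(b_0,b_1)\longmapsto(f_b(z),b_1)\longmapsto(f_b(z),s(b))
\]
are bijections of $\F_q^2$, since each adds to one coordinate a function of the other. So the run puts exactly $q$ boxes in each slot. Fewer than $q^2\le n/q$ labels lie outside complete runs. Hence the number of boxes with slot less than $a$ is between $(a-1)n/q$ and $(a+1)n/q$. It is therefore at most $n_j$ for $a=q/2^j-1$, and at least $n_j$ for $a=q/2^j+1$.
\end{proof}

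\section{Application to the free order multiple-choice secretary problem}\label{sec:application}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Fix a point $z$ as in Lemma~\ref{lem:orders}(a), and let the time of a leader be its slot divided by $q$. Consider two conditions on $h$.
\begin{enumerate}
\item[(i)] The leaders lie in distinct slots, none of them a boundary slot. This fails with probability at most $(2k^2+4kJ)/q\le6k^2/q\le\frac1{2k}$.
\item[(ii)] $N_j(2k)\ge k_j$ for all $j\in[J]$. Since $\E N_j(2k)=2k2^{-j}$, by~\eqref{eq:cheb} this fails with probability at most $\sum_{j\le J}2^{j+1}/k\le4/\sqrt k$.
\end{enumerate}
Suppose that both hold. By (i) and Lemma~\ref{lem:orders}(b), the leaders among the first $n_j$ boxes are exactly those in sample $j$. By (ii), $\tau_j$ is the value of the $k_j$-th best of them. So the boxes that exceed their thresholds are exactly the candidates, and they are opened in order of their distinct times. Therefore a leader is accepted unless it is missed, is blocked, or lies in sample $J$. The last event has probability $2^{-J}<2/\sqrt k$.

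Let $c=39$ if $w=3$, and $c=3$ if $w=2k$. Lemmas~\ref{lem:three} and~\ref{lem:full} give $\Lambda\le c\,v^*/\sqrt k$. Counting also the excluded points $z$, the expected total value of the leaders $i\le k$ that are not accepted is at most
\[
\Bigl(\frac1{2k}+\frac1{2k}+\frac4{\sqrt k}+\frac2{\sqrt k}+\frac c{\sqrt k}\Bigr)v^*\le\frac{c+7}{\sqrt k}\,v^* .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $2\le k\le100$ the claimed ratio is negative, so any single order will do. Let $k>100$. Then $\log n>k>100$, so $q<8\log^4n$ and $q^3<512\log^{12}n\le n$. Thus Theorem~\ref{thm:explicit} applies.

If $4\sqrt{\log k}\ge46$, take $w=3$. Otherwise $k<2^{133}$, and we take $w=2k$, which suffices because $4\sqrt{\log k}>10$. In both cases $\cL_n=\cL^{(w)}$ gives the claimed ratio, and $w$ is bounded by an absolute constant. Hence $|\cL_n|=q^{w+1}=(\log n)^{O(1)}$, and the entropy is $O(\log\log n)$. To compute $\cL_n$, construct $\F_q$ by exhaustive search for an irreducible polynomial. Then, for each seed, evaluate~\eqref{eq:slot} on all labels and sort. This takes time polynomial in $n$.
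\end{proof}

\section{Lower bound for the $k$-secretary problem}\label{sec:lower}

This section is independent of the previous three. Consider the following game on a complete binary tree of depth $d$. The leaves carry distinct positive integers. They are shown to a player in a known \emph{depth-first} order, meaning that the leaves of every subtree are consecutive. The player may stop once, and wins by stopping at the largest integer.

\begin{lemma}\label{lem:game}
For every $d\ge0$ there is a finitely supported distribution $D_d$ of the integers on the leaves such that, in every depth-first order, every player wins with probability at most $2/(d+2)$.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. For $d\ge1$, put $p=2/(d+1)$ and let $R$ be the largest integer used by $D_{d-1}$. Fill the two subtrees of the root independently from $D_{d-1}$, and draw $m$ uniformly from $[N]$, for a large $N$. Add $(m+1)R$ to all integers in one subtree, chosen by a fair coin, and add $mR$ in the other. This defines $D_d$.

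Fix an order and a player, who may be assumed deterministic. Let $a_m$ be the probability of stopping at the maximum of the first subtree shown, given that this subtree is shifted by $mR$. By induction, $a_m\le p$. Now condition on $m$. If the first subtree has the larger shift, the player wins with probability $a_{m+1}$. Otherwise the player reaches the second subtree with probability at most $1-a_m$. Given everything seen so far, the player then wins with probability at most $p$, again by induction. So the winning probability is at most
\[
\frac1{2N}\sum_{m=1}^N\bigl(a_{m+1}+(1-a_m)p\bigr)
\le\frac1{2N}+\frac1{2N}\sum_{m=1}^N\bigl(p+(1-p)a_m\bigr)
\le\frac1{2N}+p-\frac{p^2}2 .
\]
Since $p-p^2/2=2d/(d+1)^2<2/(d+2)$, a large enough $N$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\ell=\lceil\sqrt{\log n}\,\rceil$ and $d=\lfloor\log(n/k)/(\ell+1)\rfloor$, so that $d\to\infty$. Choose a list of $\ell$ orders that includes every order of probability at least $1/\ell$. By the definition of entropy, the unlisted orders have total probability at most $H/\log\ell$.

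\emph{The tree.} Say that an order \emph{separates} two sets of boxes if it puts one entirely before the other. Given an order and two disjoint sets of size $2m$, keep the first $m$ boxes of the set whose $m$-th box comes earlier, and the last $m$ boxes of the other set. The order separates these two halves. Now start with $k2^{(\ell+1)d}\le n$ boxes, split them into two equal sets, and apply this halving once for each listed order. This leaves two sets of size $k2^{(\ell+1)(d-1)}$ that all listed orders separate. Recursing in both, we get a binary tree of depth $d$ whose leaves are sets of $k$ boxes. Every listed order runs through these sets one after another, depth-first.

\emph{The values.} Draw integers on the leaves from $D_d$. Let $e(b)$ be the integer on the leaf containing box $b$, or $0$ if there is no such leaf. Give box $b$ the value $K^{e(b)}+b/n$, for a large integer $K$. The second term only makes the values distinct. If the algorithm accepts $X$ boxes of the best leaf, its sum is at most $(X/k+2/K)\,v^*$.

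For each listed order, the algorithm yields a player. The player draws $u\in[k]$ uniformly and, on seeing a leaf, simulates the algorithm up to the last box of that leaf. The player stops if the leaf contains the $u$-th accepted box. This wins with probability $\E X/k$, so $\E X/k\le2/(d+2)$ for this order, by Lemma~\ref{lem:game}. Averaging the ratio of the algorithm's sum to $v^*$ over the values and all orders gives
\[
\alpha\le\frac H{\log\ell}+\frac2{d+2}+\frac2K .
\]
Let $K\to\infty$ and use $\log\ell\ge\frac12\log\log n$.
\end{proof}

\end{document}
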